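\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frm}{\mathfrak{m}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}


\begin{document}

\title[Iwasawa algebras of infinite rank]{Iwasawa algebras of infinite rank are neither $n$--coherent nor regular}
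\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda=\Zp[[\Zp^{\NN}]]$, the Iwasawa algebra of the cyclotomic towers of function fields of characteristic $p$. For every $n$ we construct a cyclic $\Lambda$--module of type $\FP_n$ which is not of type $\FP_{n+1}$. Thus $\Lambda$ is not $n$--coherent for any $n$. We also construct a cyclic module of type $\FP_\infty$ and of infinite projective dimension. Both constructions apply to the ring of formal power series in countably many variables over any field, and they show that N\'eron--Popescu desingularization fails for this ring. The completed group algebra of any profinite group containing $\Zp^{\NN}$ has modules of both kinds.
\end{abstract}

\maketitle

\section{Introduction and Notations}

\subsection{Iwasawa algebras of finite rank}
A left module $N$ over a ring $\Lambda$ is \emph{of type} $\FP_n$ if there is an exact sequence
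\[
F_n\to F_{n-1}\to\dots\to F_0\to N\to 0
\]
with all $F_i$ free of finite rank. It is of type $\FP_\infty$ if it is of type $\FP_n$ for all $n$, or equivalently if it has a resolution by such $F_i$. Following Costa \cite{Costa}, one calls $\Lambda$ \emph{$n$--coherent} if every module of type $\FP_n$ is of type $\FP_{n+1}$. For $n=0$ this says that $\Lambda$ is Noetherian, and for $n=1$ that it is coherent. The condition becomes weaker as $n$ grows.

The classical Iwasawa algebra $\Zp[[\Zp^d]]$ is a regular Noetherian local ring, so all of its finitely generated modules have finite free resolutions. For completed group algebras which are not Noetherian, Burns, Kuang and Liang took up the problem of finding their place in Costa's hierarchy. They showed that a higher coherence property can survive when coherence is lost.

\begin{theorem}[Burns--Kuang--Liang \cite{BKL}]\label{BKL-intro}
For an infinite compact $p$--adic analytic group $G$ of rank $d$, the following hold.
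\begin{enumerate}
\item $\mathbb Z[[G]]$ is not coherent.
\item $\mathbb Z[[G]]$ is $(d+3)$--coherent.
\end{enumerate}
\end{theorem}

\subsection{Iwasawa algebras of infinite rank}
This paper solves the same problem for the algebra which governs Iwasawa theory in characteristic $p$. The ray class tower of a global function field at a prime $\mathfrak p$ has a Galois group with an open subgroup isomorphic to $\Zp^{\NN}$, and
\begin{equation}\label{big-algebra}
\Zp[[\Zp^{\NN}]]\simeq\Zp[[X_1,X_2,\dots]]:=\varprojlim_d\Zp[[X_1,\dots,X_d]].
\end{equation}
(See \cite[\S2.2]{BP} for both facts.)

Several parts of the Noetherian theory have been extended to this ring. Bandini, Bars and Longhi \cite{BBL} defined pro--characteristic ideals. Burns, Daoud and Liang \cite{BDL} proved a structure theorem for finitely presented torsion modules up to pseudo--isomorphism. Popescu and Yin \cite{PY} studied Fitting ideals of projective limits. To our knowledge, the literature does not decide whether the ring is $n$--coherent for some $n$. Nor does it decide whether the ring is regular in the weak sense that modules of type $\FP_\infty$ have finite projective dimension. In \S3 we show that both answers are negative.

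\begin{theorem}\label{main-intro}
Let $O$ be a field or a complete discrete valuation ring, and let $\Lambda=O[[X_1,X_2,\dots]]$. The following hold.
\begin{enumerate}
\item For every $n\geq1$, there is a cyclic $\Lambda$--module of type $\FP_n$ which is not of type $\FP_{n+1}$.
\item There is a cyclic $\Lambda$--module of type $\FP_\infty$ and of infinite projective dimension.
\end{enumerate}
\end{theorem}

Our modules are killed by the squares of two of the variables. They are therefore pseudo--null, and the structure theorem of \cite{BDL} does not detect them. For $O=\mathbb C$, the ring $\Lambda$ is the ring of arithmetic functions under Dirichlet convolution \cite{CE}. By inducing modules from a subgroup, we obtain the following in \S3.3.

\begin{theorem}\label{group-intro}
Let $G$ be a profinite group with a closed subgroup isomorphic to $\Zp^{\NN}$, and let $O$ be $\Zp$ or $\Fp$. The following hold.
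\begin{enumerate}
\item $O[[G]]$ is not $n$--coherent for any $n$.
\item $O[[G]]$ has a module of type $\FP_\infty$ and of infinite projective dimension.
\end{enumerate}
\end{theorem}

This applies to the ray class towers above and to $\mathrm{GL}_d(\mathbb F_q[[t]])$, for $q$ a power of $p$ and $d\geq 1$. Since a torsion--free abelian pro--$p$ group is a product of copies of $\Zp$, it also shows that the Iwasawa algebra of such a group is $n$--coherent for some $n$ only if it is Noetherian.

By D.~Popescu's theorem \cite{Pop}, each ring $O[[X_1,\dots,X_d]]$ is a filtered colimit of smooth $O$--algebras. In the Appendix we show that this does not pass to the projective limit.

\begin{theorem}\label{neron-intro}
The ring $\Lambda$ of Theorem \ref{main-intro} is not a filtered colimit of smooth $O$--algebras. If $O$ is a field, it is not a filtered colimit of regular Noetherian $O$--algebras.
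\end{theorem}

The Appendix also explains the difficulty in Theorem \ref{main-intro}. Over a field, no example with $n\geq 2$ arises by substituting power series into a complex defined over a regular ring (Proposition \ref{rigidity}). We work instead with points of singular varieties, namely with matrices of bounded rank.

Such a matrix defines a vector bundle outside its degeneracy locus. We use three classical tools for these bundles. The first is the link between syzygies and the vanishing of intermediate cohomology, which goes back to Horrocks \cite{Hor}. The second is the elementary transformation along a divisor \cite{Mar}. The third is the lowering of the rank by general sections, as in Bruns's work on three--generated ideals \cite{Bruns}. We iterate the last two operations infinitely often, with new variables at each step. The intermediate cohomology of the limit is then killed by infinitely many variables, and this forces it to vanish.

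\begin{remark}
The graded analogue of $\Lambda$ behaves in the opposite way. Over a perfect field, the subring of series of bounded degree is a polynomial ring, by a theorem of Erman, Sam and Snowden \cite{ESS}. Hence each of its finitely presented modules has a finite free resolution. Rings which are $n$--coherent for no $n$ have been constructed before by other methods; see for instance \cite{PD}.
\end{remark}

\section{Power series rings and bundles defined by matrices}

\subsection{Finiteness conditions}
All rings in this section are commutative. For an exact sequence $0\to N'\to N\to N''\to0$, we use the following standard implications without comment (see \cite[Thm.~2.1.2]{Glaz}).
\begin{itemize}
\item If $N'$ and $N''$ are $\FP_j$, then $N$ is $\FP_j$.
\item If $N'$ is $\FP_{j}$ and $N$ is $\FP_{j+1}$, then $N''$ is $\FP_{j+1}$.
\item If $N$ is $\FP_{j}$ and $N''$ is $\FP_{j+1}$, then $N'$ is $\FP_{j}$.
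\end{itemize}
Over a local ring with residue field $k$, a module $N\neq 0$ of type $\FP_\infty$ has a minimal free resolution, by Nakayama's lemma. Therefore, for $i\geq 0$,
\begin{equation}\label{pd-tor}
\Tor_i(N,k)\neq0\iff i\leq\pd N.
\end{equation}

\begin{lemma}\label{change}
Let $\Lambda$ be a ring and $j\geq0$.
\begin{enumerate}
\item Let $t\in\Lambda$ be a non--zero divisor and $N$ a $\Lambda/t$--module. Then $N$ is $\FP_j$ over $\Lambda$ if and only if it is $\FP_j$ over $\Lambda/t$. If $t$ acts injectively on a $\Lambda$--module $L$, then $\Tor_i^\Lambda(N,L)\simeq\Tor_i^{\Lambda/t}(N,L/t)$.
\item Let $Y$ be a finite set of variables and $N$ a $\Lambda$--module. Then $N[[Y]]$ is $\FP_j$ over $\Lambda[[Y]]$ if and only if $N$ is $\FP_j$ over $\Lambda$. If $N$ is $\FP_\infty$ and $\Lambda$ is local with residue field $k$, then $\Tor_i^{\Lambda[[Y]]}(N[[Y]],k)\simeq\Tor_i^\Lambda(N,k)$.
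\end{enumerate}
\end{lemma}

\begin{proof}
(1) The equivalence is clear for $j=0$. For $j\geq1$ we may assume that there is an exact sequence $0\to N_1\to(\Lambda/t)^e\to N\to0$. The middle term is $\FP_\infty$ over both rings. So, over either ring, $N$ is $\FP_j$ exactly when $N_1$ is $\FP_{j-1}$, and induction applies. For the last assertion, note that a free resolution of $L$ reduces modulo $t$ to a free resolution of $L/t$.

(2) The functor $N\mapsto N[[Y]]$ is exact and sends $\Lambda^e$ to $\Lambda[[Y]]^e$. Also, $N$ is a quotient of $N[[Y]]$. This gives the case $j=0$, and the same induction gives the general case. For the last assertion, apply the functor to a resolution of $N$ by free modules of finite rank.
\end{proof}

\subsection{Power series in countably many variables}
From now on, $k$ is a field. In this subsection, $R=k[[X_1,X_2,\dots]]$. This is a local domain whose elements are all formal $k$--linear combinations of monomials. Its maximal ideal $\frm$ consists of the series without constant term. For a finite set $Y$ of further variables, $R[[Y]]$ is a ring of the same kind.

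A \emph{truncation} of $R$ is a quotient obtained by setting all but finitely many variables equal to $0$. We put
\[
\fra_d:=\ker\big(R\to k[X_1,\dots,X_d]/(X_1,\dots,X_d)^d\big).
\]
Then $\dim_kR/\fra_d<\infty$, $\frm^d\subseteq\fra_d$ and $R=\varprojlim_dR/\fra_d$.

\begin{lemma}\label{closed}
Let $\Phi:R^b\to R^a$ be $R$--linear and let $v\in R^a$. Each of the following conditions implies that $v\in\im\Phi$.
\begin{enumerate}
\item $v\in\im\Phi+\fra_dR^a$ for all $d$.
\item $X_jv\in\im\Phi$ for infinitely many $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The solutions of $\Phi u=v$ in $(R/\fra_d)^b$ form a projective system of non--empty affine spaces of finite dimension over $k$. Such a system satisfies the Mittag--Leffler condition, so its limit is non--empty.

(2) Fix $d$. Let $J$ be the infinite set of those $j>d$ for which $X_jv=\Phi u_j$, with some $u_j\in R^b$. Modulo $\fra_d$, the matrices $\partial\Phi/\partial X_j$ lie in a finite dimensional $k$--vector space. Hence there is a finite, non--zero $k$--linear combination $\partial=\sum_{j\in J}\gamma_j\,\partial/\partial X_j$ such that $\partial\Phi\equiv0\bmod\fra_d$. Choose $j$ with $\gamma_j\neq0$ and apply $\partial$ to $X_jv=\Phi u_j$. We get
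\[
\gamma_jv+X_j\,\partial v=\Phi(\partial u_j)+(\partial\Phi)u_j.
\]
As $X_j\in\fra_d$, this shows that $v\in\im\Phi+\fra_dR^a$. Now apply (1).
\end{proof}

\begin{definition}
A quasi--compact open subset $V\subseteq\Spec R$ is \emph{$c$--large} if it contains $D(f_1)\cup\dots\cup D(f_c)$ for some $f_1,\dots,f_c\in\frm$ whose images in some truncation of $R$ form a regular sequence.
\end{definition}

If $V$ is $c$--large, then so are its preimage in $\Spec R[[Y]]$ and every quasi--compact open set containing $V$.

\begin{lemma}\label{large}
If $V$ is $c$--large and $c\geq2$, then $H^0(V,\cO)=R$ and $H^i(V,\cO)=0$ for $1\leq i\leq c-2$.
\end{lemma}

\begin{proof}
Let $f=(f_1,\dots,f_c)$ be as in the definition, and suppose that it is regular in $k[[X_1,\dots,X_d]]$. For $d'\geq d$, the sequence $X_{d+1},\dots,X_{d'},f_1,\dots,f_c$ is regular in the Noetherian local ring $k[[X_1,\dots,X_{d'}]]$. Hence so is $f^e:=(f_1^e,\dots,f_c^e)$, for each $e\geq1$.

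The Koszul complex of $f^e$ over $R$ is the projective limit of the Koszul complexes over these truncations. These are exact in positive degrees and the transition maps are surjective. So the limit is exact in positive degrees. Passing to the colimit over $e$ of the dual complexes, we see that the extended \v Cech complex
\[
\check C(f)=\bigotimes_i\,\big(R\to R[1/f_i]\big)
\]
has cohomology only in degree $c$.

Write $V$ as the union of the $D(f_i)$ and of finitely many $D(g_j)$. The complex $\check C(g)$ consists of flat modules in degrees $\geq0$. Therefore $\check C(f,g)=\check C(f)\otimes\check C(g)$ has no cohomology in degrees $<c$. This is the assertion.
\end{proof}

\subsection{Ranked matrices}
\begin{definition}
A \emph{ranked matrix} of type $(a,b,r)$ over a domain $\Lambda$ is an $a\times b$ matrix $A$ all of whose minors of size $r+1$ vanish. We require $1\leq r\leq b$ and $r<a$, and we regard $r$ as part of the data. We write $U(A)\subseteq\Spec\Lambda$ for the quasi--compact open set on which $A$ has rank exactly $r$. We write $\cE(A)$ for the image of $A:\cO^b\to\cO^a$ on $U(A)$.
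\end{definition}

Locally on $U(A)$, the matrix $A$ is equivalent to $\mathrm{diag}(1_r,0)$. So $\cE(A)$ is a subbundle of $\cO^a$ of rank $r$. The set $U(A)$ is allowed to be empty.

For a column vector $v$ of length $a$, consider the minors of size $r+1$ of $(v\mid A)$ which involve the first column. They are linear forms in $v$. Let $A^\sharp$ be the matrix whose rows are these forms, followed by one zero row. It has more than $a-r$ rows, its entries are zero or signed minors of $A$ of size $r$, and $A^\sharp A=0$. Over a field we have
\begin{equation}\label{sharp-field}
\ker A^\sharp=\im A\quad\text{if }\rk A=r,\qquad\quad A^\sharp=0\quad\text{if }\rk A<r.
\end{equation}
Thus $A^\sharp$ is a ranked matrix with rank parameter $a-r$, and $U(A^\sharp)=U(A)$. On this open set the kernel of $A^\sharp$ is $\cE(A)$.

Iterating, we obtain a complex of free modules of finite rank
\[
\Lambda^a\xrightarrow{\ A^\sharp\ }\Lambda^{a'}\xrightarrow{\ A^{\sharp\sharp}\ }\Lambda^{a''}\longrightarrow\cdots,
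\]
with $\Lambda^a$ in degree $0$. Its restriction to $U(A)$ is a right resolution of $\cE(A)$. We denote its cohomology modules by $h^i(A)$. The definition gives
\begin{equation}\label{shift}
h^i(A^\sharp)=h^{i+1}(A)\ \text{ for }i\geq1,\qquad h^0(A^\sharp)\simeq\Lambda^a/h^0(A)\ \text{ if }h^1(A)=0.
\end{equation}
If $A$ is viewed over $\Lambda[[Y]]$, then $h^i(A)$ is replaced by $h^i(A)[[Y]]$. This uses only the exactness of $N\mapsto N[[Y]]$, and no flatness.

\begin{prop}\label{cohomology}
Let $A$ be a ranked matrix over $R=k[[X_1,X_2,\dots]]$ and let $V\subseteq U(A)$ be $c$--large, with $c\geq2$. For $0\leq i\leq c-2$ there are $R$--linear isomorphisms
\[
h^i(A)\simeq H^i(V,\cE(A)),
\]
compatible with restriction to smaller $c$--large open sets.
\end{prop}

\begin{proof}
Consider the hypercohomology spectral sequence of the above resolution on $V$. By Lemma \ref{large}, row $0$ of its first page is the complex defining $h^\bullet(A)$, and the rows $1,\dots,c-2$ vanish. The edge maps are the required isomorphisms.
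\end{proof}

\subsection{The two basic operations}
The first operation is an elementary transformation. Given a ranked matrix $B$ of type $(a,b,r)$ over $\Lambda$ and an element $x\in\Lambda$, we set
\[
B_x:=\begin{pmatrix}B&x\cdot1_a\\0&B^\sharp\end{pmatrix}.
\]

\begin{lemma}\label{elementary}
The matrix $B_x$ is ranked, with rank parameter $a$, and the following hold.
\begin{enumerate}
\item $U(B_x)=D(x)\cup U(B)$.
\item Suppose that $x\neq0$ and that $\Lambda/x$ is a domain. Let $\bar B$ be the reduction of $B$ modulo $x$, and let $\iota:U(\bar B)\to U(B_x)$ be the closed immersion. Projection to the first $a$ coordinates identifies $\cE(B_x)$ with the preimage $\cF\subseteq\cO^a$ of $\iota_*\cE(\bar B)\subseteq(\cO/x)^a$. In particular, there is an exact sequence
\[
0\to\cO^a\xrightarrow{\ x\ }\cE(B_x)\to\iota_*\cE(\bar B)\to0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We compute ranks at a point of $\Spec\Lambda$. If $x\neq0$ there, then $\rk B_x=a+\rk(B^\sharp B)=a$. If $x=0$, then $\rk B_x=\rk B+\rk B^\sharp$. By \eqref{sharp-field}, this equals $a$ if $\rk B=r$ and is smaller otherwise. This proves the first assertion and (1).

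The sheaf $\cE(B_x)$ consists of the local sections $(Bu+xv,B^\sharp v)$. If $Bu+xv=0$, then $xB^\sharp v=0$, so $B^\sharp v=0$. The projection is therefore injective. Its image is $B\cO^b+x\cO^a=\cF$.
\end{proof}

The second operation lowers the rank and the size of a matrix to prescribed values. Let $C$ be a ranked matrix of type $(a,b,\rho)$. Let $2\leq c<\rho$ and put $w=\rho-c$. Choose over $\Lambda$
\begin{itemize}
\item a $b\times w$ matrix $S$,
\item column vectors $t_1,\dots,t_{c^2}$ of length $b$,
\item $(w+1)\times a$ matrices $M_1,\dots,M_{c^2}$.
\end{itemize}
Write $Y$ for the family of all their entries. We define the $c^2\times c^2$ matrix
\[
C_Y:=\Big(\det\big(M_i\,C\,(S\mid t_j)\big)\Big)_{1\leq i,j\leq c^2}.
\]

\begin{lemma}\label{reduction}
The matrix $C_Y$ is ranked of type $(c^2,c^2,c)$, and the following hold.
\begin{enumerate}
\item $U(C_Y)\subseteq U(C)$, and on $U(C_Y)$ there is an exact sequence
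\[
0\to\cO^w\xrightarrow{\ CS\ }\cE(C)\to\cE(C_Y)\to0.
\]
\item Suppose that $\Lambda$ is an algebraically closed field and that $\rk C=\rho$. In the affine space of all $Y$, the locus where $\rk C_Y<c$ has codimension at least $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be the matrix with columns $t_j$. Let $\lambda$ be the linear map $v\mapsto\big(\det(M_i(CS\mid v))\big)_i$. Then $C_Y=\lambda CT$ and $\lambda CS=0$.

At a point where $CS$ is not injective, $C_Y=0$. At any other point, $C_Y$ factors through $\im C/\im CS$, which has dimension $\rk C-w\leq c$. So $C_Y$ has rank at most $c$ everywhere. On $U(C_Y)$, the matrix $C$ has rank $\rho$ and $CS$ defines a subbundle of $\cE(C)$. Call the quotient bundle $\mathcal Q$; it has rank $c$. In the factorization $\cO^{c^2}\to\mathcal Q\to\cO^{c^2}$ of $C_Y$, the first map is surjective and the second is injective on every fibre. Hence $\mathcal Q\simeq\cE(C_Y)$. This proves the first assertion and (1).

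For (2), note that $S\mapsto CS$ is a linear surjection onto a space of $\rho\times w$ matrices. So the $S$ for which $CS$ is not injective form a set of codimension $\rho-w+1=c+1$.

Fix any other $S$ and consider the $c$ diagonal blocks of size $c\times c$ of $C_Y$. Their determinants are polynomials in pairwise disjoint sets of the remaining variables. None of these polynomials is zero. Indeed, let $e_1,\dots,e_w$ be the columns of $CS$. For $j$ in the block, choose $t_j$ so that the vectors $v_j=Ct_j$ complete them to a basis of $\im C$. Let $M_i$ have rows $e_1^*,\dots,e_w^*,v_i^*$, where the dual basis is extended arbitrarily to linear forms on $\Lambda^a$. The block is then the identity matrix. Consequently, the $c$ determinants vanish simultaneously only in codimension at least $c$.
\end{proof}

\section{Modules with prescribed finiteness properties}

\subsection{A tower of ranked matrices}
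We fix a sequence $\varepsilon=(\varepsilon_m)_{m\geq1}$ with values in $\{0,1\}$, and we put $c_m:=m+2$. To a ranked matrix $A$ of type $(c_{m+1}^2,c_{m+1}^2,c_{m+1})$ we attach
\begin{equation}\label{theta}
B:=\begin{cases}A&\text{if }\varepsilon_m=0,\\A^\sharp&\text{if }\varepsilon_m=1,\end{cases}\qquad C:=B_{x_m},\qquad\Theta_m(A):=C_{Y_m}.
\end{equation}
Here $x_m$ is a new variable, $Y_m$ is a finite family of new variables, and the last operation is performed with $c=c_m$. We call $x_m$ and the members of $Y_m$ the \emph{variables of level} $m$.

Let $a_m$ be the number of rows of $B$, which is the rank parameter of $C$. It exceeds the rank parameter of $B$, which is $c_{m+1}$ or $c_{m+1}^2-c_{m+1}$. Hence $w_m:=a_m-c_m\geq1$, and $\Theta_m(A)$ is a ranked matrix of type $(c_m^2,c_m^2,c_m)$. Its entries are fixed polynomials in the entries of $A$ and the variables of level $m$. They vanish for $Y_m=0$.

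Let $R_m$ be the ring of all formal power series over $k$ in the variables of level at least $m$. Thus
\[
R_m=R_{m+1}[[x_m,Y_m]]\simeq k[[X_1,X_2,\dots]].
\]

\begin{prop}\label{tower}
There are ranked matrices $A_m$ of type $(c_m^2,c_m^2,c_m)$ over $R_m$, for all $m\geq1$, such that the following hold.
\begin{enumerate}
\item $A_m=\Theta_m(A_{m+1})$.
\item $U(A_m)$ is $c_m$--large.
\end{enumerate}
\end{prop}

\begin{proof}
For $d\geq m$, define $A_m^{(d)}$ by descending induction on $m$:
\[
A_d^{(d)}:=0,\qquad A_m^{(d)}:=\Theta_m\big(A_{m+1}^{(d)}\big).
\]
This is a ranked matrix over the polynomial ring in the variables of levels $m,\dots,d-1$. Setting the variables of level $d$ equal to $0$ sends $A_d^{(d+1)}$ to $0$. It therefore sends $A_m^{(d+1)}$ to $A_m^{(d)}$. So $A_m:=\varprojlim_dA_m^{(d)}$ is a ranked matrix over $R_m$, and (1) holds.

Let $e(m,d)$ be the codimension of the complement of $U(A_m^{(d)})$ in its affine space. Apply \eqref{theta} to $A=A_{m+1}^{(d)}$. We have $U(B)=U(A)$. By Lemma \ref{elementary}(1), the complement of $U(C)$ has codimension $e(m+1,d)+1$. Over each geometric point of $U(C)$, Lemma \ref{reduction}(2) applies to the variables $Y_m$. Hence
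\[
e(m,d)\geq\min\{e(m+1,d)+1,\ c_m\}.
\]
As $e(d,d)=0$ and the $c_m$ increase, it follows that $e(m,d)\geq\min\{d-m,c_m\}$.

Take $d=m+c_m$. The minors of size $c_m$ of $A_m$ generate a proper ideal of $R_m$. Its image in the truncation to the levels below $d$ has height at least $c_m$. That truncation is a regular local ring, so the image contains a regular sequence of length $c_m$. Lifting this sequence to the ideal of minors proves (2).
\end{proof}

We write $B_m$ and $C_m$ for the matrices in \eqref{theta} attached to $A=A_{m+1}$. We view $B_m$ over $R_{m+1}$ and $C_m$ over $R_m$.

\begin{definition}
For $m\geq1$, we define
\begin{align*}
Z_m&:=h^0(A_m)\subseteq R_m^{c_m^2},\qquad W_m:=h^0(B_m)\subseteq R_{m+1}^{a_m},\\
P_m&:=\{v\in R_m^{a_m}\mid (v\bmod x_m)\in W_m[[Y_m]]\}.
\end{align*}
\end{definition}

For an $R_{m+1}$--module $N$, we regard $N[[Y_m]]$ as an $R_m$--module on which $x_m$ acts as zero. By definition, there is an exact sequence of $R_m$--modules
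\begin{equation}\label{P-W}
0\to R_m^{a_m}\xrightarrow{\ x_m\ }P_m\to W_m[[Y_m]]\to0.
\end{equation}

\begin{prop}\label{step}
The following hold for all $m\geq1$.
\begin{enumerate}
\item There is an exact sequence of $R_m$--modules
\begin{equation}\label{P-Z}
0\to R_m^{w_m}\xrightarrow{\ \sigma_m\ }P_m\to Z_m\to0,\qquad\text{with }\ \im\sigma_m\subseteq(Y_m)P_m.
\end{equation}
\item For $1\leq i\leq m-1$, there is an isomorphism of $R_m$--modules
\[
h^i(A_m)\simeq h^{i+\varepsilon_m}(A_{m+1})[[Y_m]].
\]
\end{enumerate}
\end{prop}

\begin{proof}
Put $V=U(A_m)$ and $V'=U(C_m)$. We have $V\subseteq V'$, and both sets are $c_m$--large. Let $\bar B$ be the matrix $B_m$, viewed over $R_m/x_m=R_{m+1}[[Y_m]]$. The set $U(\bar B)$ is the preimage of $U(A_{m+1})$, so it is $c_{m+1}$--large. For $0\leq i\leq c_m-2=m$, Proposition \ref{cohomology} gives
\begin{equation}\label{three}
\begin{gathered}
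H^i(V,\cE(A_m))\simeq h^i(A_m),\qquad H^i(V',\cE(C_m))\simeq H^i(V,\cE(C_m)),\\
H^i(U(\bar B),\cE(\bar B))\simeq h^i(B_m)[[Y_m]].
\end{gathered}
\end{equation}
Lemmas \ref{elementary}(2) and \ref{reduction}(1) give exact sequences
\begin{align}
0\to\cO^{a_m}\to\cE(C_m)\to\iota_*\cE(\bar B)\to0&\qquad\text{on }V',\label{seq1}\\
0\to\cO^{w_m}\to\cE(C_m)\to\cE(A_m)\to0&\qquad\text{on }V.\label{seq2}
\end{align}
By Lemma \ref{large}, the structure sheaves of $V$ and $V'$ have $H^0=R_m$, and they have $H^i=0$ for $1\leq i\leq m$.

(1) The description of $\cE(C_m)$ in Lemma \ref{elementary}(2), together with \eqref{three} for $i=0$, identifies $H^0(V,\cE(C_m))$ with $P_m$. Since $H^1(V,\cO)=0$, taking sections in \eqref{seq2} gives \eqref{P-Z}. The map $\sigma_m$ has matrix $(B_m\mid x_m\cdot1)\,S$. The columns of $(B_m\mid x_m\cdot1)$ lie in $P_m$, and the entries of $S$ belong to $Y_m$. So $\im\sigma_m\subseteq(Y_m)P_m$.

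(2) For $1\leq i\leq m-1$, the long exact sequences of \eqref{seq1} and \eqref{seq2}, together with \eqref{three}, give $h^i(A_m)\simeq h^i(B_m)[[Y_m]]$. Now use \eqref{shift}.
\end{proof}

\subsection{The main results}
The sequence $\varepsilon$ determines the finiteness properties of the module $Z_1\subseteq R_1^9$.

\begin{theorem}\label{main}
With notations as above, the following hold.
\begin{enumerate}
\item Let $n\geq1$. If $\varepsilon_m=1$ for $m\leq n$ and $\varepsilon_m=0$ for $m>n$, then $Z_1$ is of type $\FP_{n-1}$ but not of type $\FP_n$.
\item If $\varepsilon_m=1$ for all $m$, then $Z_1$ is of type $\FP_\infty$ and $\pd_{R_1}Z_1=\infty$.
\end{enumerate}
\end{theorem}

The proof compares $Z_m$ with $Z_{m+1}$. A step with $\varepsilon_m=1$ improves the finiteness type by one, and a step with $\varepsilon_m=0$ increases the number of generators. The first comparison needs the following vanishing statement. It cannot be proved by induction along the tower, because the recursion has no initial term.

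\begin{prop}\label{vanishing}
We have $h^i(A_m)=0$ for $1\leq i\leq m-1$.
\end{prop}

\begin{proof}
If $1\leq i\leq m-1$, then $1\leq i+\varepsilon_m\leq m$. So Proposition \ref{step}(2) can be applied repeatedly. By induction on $j$, it shows that all the modules $h^i(A_m)$ in this range are killed by $x_{m+j}$, for every $j\geq0$. But $h^i(A_m)$ is a submodule of the cokernel of a matrix over $R_m$. It is therefore zero, by Lemma \ref{closed}(2).
\end{proof}

\begin{lemma}\label{eps-one}
Suppose that $\varepsilon_m=1$. Then the following hold.
\begin{enumerate}
\item $Z_m$ is finitely generated. For $j\geq0$, it is $\FP_{j+1}$ if and only if $Z_{m+1}$ is $\FP_j$.
\item If $Z_m$ is $\FP_\infty$ and $\pd Z_m<\infty$, then $\pd Z_{m+1}<\pd Z_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $B_m=A_{m+1}^\sharp$, and $h^1(A_{m+1})=0$ by Proposition \ref{vanishing}. So \eqref{shift} gives an exact sequence
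\begin{equation}\label{Z-W}
0\to Z_{m+1}\to R_{m+1}^{c_{m+1}^2}\to W_m\to0.
\end{equation}
By \eqref{P-W}, \eqref{P-Z} and Lemma \ref{change}, the $R_m$--module $Z_m$ is $\FP_j$ if and only if the $R_{m+1}$--module $W_m$ is $\FP_j$. This and \eqref{Z-W} prove (1).

For (2), put $d=\pd Z_m$. The sequence \eqref{P-Z} does not split, since $w_m\geq1$ and $\im\sigma_m\subseteq(Y_m)P_m$. Hence $d\geq1$. From \eqref{P-Z} and \eqref{P-W} we get $\pd_{R_m}W_m[[Y_m]]\leq d$. Lemma \ref{change}, applied with $t=x_m$ and with the truncation $L=k[[x_m]]$, gives
\[
\Tor_i^{R_{m+1}}(W_m,k)\simeq\Tor_i^{R_m}\big(W_m[[Y_m]],k[[x_m]]\big)=0\qquad\text{for }i>d.
\]
So $\pd W_m\leq d$, by \eqref{pd-tor}. Now \eqref{Z-W} shows that $\pd Z_{m+1}\leq d-1$.
\end{proof}

\begin{lemma}\label{eps-zero}
Suppose that $\varepsilon_m=0$ and that $Z_m$ is generated by $g$ elements. Then $g\geq1$, and $Z_{m+1}$ is generated by $g-1$ elements.
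\end{lemma}

\begin{proof}
Here $W_m=Z_{m+1}$. Put $Q=R_{m+1}^{a_m}/W_m$. This module is finitely generated. It is non--zero, because $U(B_m)\neq\emptyset$ and hence $B_m^\sharp\neq0$.

For $v\in P_m$, write $v|_{Y_m=0}=v_0+v_1x_m+\cdots$, with $v_i\in R_{m+1}^{a_m}$. Then $v_0\in W_m$. The map
\[
P_m\to W_m\oplus Q,\qquad v\mapsto(v_0,\ v_1\bmod W_m),
\]
is surjective, and it is linear with respect to $R_m\to R_m/(x_m,Y_m)=R_{m+1}$. It kills $(Y_m)P_m$, so it factors through $Z_m$, by \eqref{P-Z}. Thus $Z_{m+1}\oplus Q$ is generated by $g$ elements over the local ring $R_{m+1}$. Nakayama's lemma gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) If $Z_{n+1}$ were finitely generated, Lemma \ref{eps-zero} would produce an infinite, strictly decreasing sequence of positive integers. So $Z_{n+1}$ is not $\FP_0$. By Lemma \ref{eps-one}(1), $Z_n$ is $\FP_0$ but not $\FP_1$. After $n-1$ further applications of that lemma, we find that $Z_1$ is $\FP_{n-1}$ but not $\FP_n$.

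(2) By Lemma \ref{eps-one}(1) and induction on $j$, all the $Z_m$ are $\FP_j$, for every $j$. If $\pd Z_1$ were finite, Lemma \ref{eps-one}(2) would again produce an infinite, strictly decreasing sequence of non--negative integers.
\end{proof}

\subsection{Results on Iwasawa algebras}
We now deduce the first two theorems of \S1.2.

\begin{proof}[Proof of Theorem \ref{main-intro}]
Let $k$ be the residue field of $O$. Put $R=R_1$ and $Z=Z_1\subseteq R^9$, with $\varepsilon$ chosen as in the corresponding part of Theorem \ref{main}. We rename the variables of $\Lambda$ as those of $R$ together with nine further variables $u=(u_1,\dots,u_9)$. Let $\mathbf t$ be the sequence $u$, preceded by a uniformizer of $O$ if $O$ is not a field. It is regular on $\Lambda$ and on the quotient $L=O[[u]]$ of $\Lambda$. We have $\Lambda/(\mathbf t)=R$ and $L/(\mathbf t)=k$.

Consider the cyclic $\Lambda$--module
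\[
N:=R[[u]]\Big/\Big((u)^2+\Big\{\sum_iz_iu_i\ \Big|\ z\in Z\Big\}\Big).
\]
It sits in an exact sequence
\[
0\to R^9/Z\to N\to R\to0.
\]
The Koszul complex of $\mathbf t$ is a finite resolution of $R$ by free $\Lambda$--modules of finite rank. By Lemma \ref{change}(1), $N$ is therefore $\FP_{j+1}$ over $\Lambda$ if and only if $Z$ is $\FP_j$ over $R$. This proves (1), and it shows that $N$ is $\FP_\infty$ in case (2).

In case (2), Lemma \ref{change}(1) and \eqref{pd-tor} also give
\[
\Tor_i^\Lambda(R^9/Z,L)\simeq\Tor_i^R(R^9/Z,k)\neq0\qquad\text{for all }i\geq 0.
\]
So $\pd_\Lambda(R^9/Z)=\infty$. As $\pd_\Lambda R<\infty$, it follows that $\pd_\Lambda N=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{group-intro}]
Let $H\simeq\Zp^{\NN}$ be the given subgroup. By \eqref{big-algebra}, Theorem \ref{main-intro} applies to $\Lambda=O[[H]]$. The compact $\Lambda$--module $O[[G]]$ is projective \cite[\S4]{Brumer}. Hence the functor
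\[
\Ind:=O[[G]]\,\widehat\otimes_\Lambda-
\]
is exact on compact $\Lambda$--modules. It sends $\Lambda^e$ to $O[[G]]^e$, and
\begin{equation}\label{shapiro}
\Fp\,\widehat\otimes_{O[[G]]}\Ind K\simeq\Fp\,\widehat\otimes_\Lambda K.
\end{equation}

(1) We may assume that $n\geq1$. Let $N$ be as in Theorem \ref{main-intro}(1), and choose an exact sequence
\[
0\to K\to F_n\to\dots\to F_0\to N\to0
\]
with all $F_i$ free of finite rank. All its terms are compact, and $K$ is not finitely generated. By the topological Nakayama lemma \cite[\S1]{Brumer}, $\Fp\widehat\otimes_\Lambda K$ is infinite. By \eqref{shapiro}, $\Ind K$ is not finitely generated. The induced sequence and Schanuel's lemma now show that $\Ind N$ is $\FP_n$ but not $\FP_{n+1}$.

(2) Let $N$ be as in Theorem \ref{main-intro}(2), and induce a resolution of $N$ by free modules of finite rank. This shows that $\Ind N$ is $\FP_\infty$ and that $\Tor_i^{O[[G]]}(\Fp,\Ind N)\simeq\Tor_i^\Lambda(\Fp,N)$. The latter group is non--zero for all $i$, by \eqref{pd-tor}.
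\end{proof}

\begin{remark}
The proof uses that $\Lambda$ is a domain. It says nothing about abelian pro--$p$ groups such as $(\mathbb Z/p\mathbb Z)^{\NN}$, which do not contain $\Zp^{\NN}$.
\end{remark}

\section{Appendix (Rigidity and N\'eron--Popescu desingularization)}

Let $R=k[[X_1,X_2,\dots]]$. The next result extends Auslander's rigidity theorem \cite{Aus} to base change from a regular ring to $R$. The proof is the classical reduction to the diagonal, with Lemma \ref{closed}(1) in place of Nakayama's lemma.

\begin{prop}\label{rigidity}
Let $T$ be a regular Noetherian $k$--algebra and $T\to R$ a morphism of $k$--algebras. Let $F_2\to F_1\to F_0$ be a complex of free $T$--modules of finite rank whose base change to $R$ is exact. Then the cokernel of $F_1\otimes_TR\to F_0\otimes_TR$ has a finite resolution by free $R$--modules of finite rank.
\end{prop}

\begin{proof}
The preimage of $\frm$ is a maximal ideal of $T$ with residue field $k$. Since $\frm^d\subseteq\fra_d$, the map $T\to R$ extends to the completion at this ideal. So we may assume that $T=k[[t_1,\dots,t_e]]$ and that the map is a substitution $t_i\mapsto f_i\in\frm$.

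Extend $F_1\to F_0$ to a finite resolution $G_\bullet$ of its cokernel by free $T$--modules of finite rank. The image of $G_2$ in $F_1$ contains that of $F_2$. Hence $H_1(G_\bullet\otimes_TR)=0$. It suffices to show that $H_i(G_\bullet\otimes_TR)=0$ for all $i\geq1$.

Let $R'=R[[t_1,\dots,t_e]]$, viewed as a $T$--algebra through the obvious inclusion. As a $T$--module, $R'$ is a product of copies of $T$. So $G_\bullet\otimes_TR'$ is a free resolution of an $R'$--module $M$. The elements $y_i=t_i-f_i$ are the images of the $t_i$ under an automorphism of $R'$. They therefore form a regular sequence, with $R'/(y)=R$. Consequently,
\[
H_i(G_\bullet\otimes_TR)\simeq\Tor_i^{R'}(M,R'/(y))\simeq H_i(y_1,\dots,y_e;M),
\]
where the last term is Koszul homology.

Put $K_j=H_1(y_1,\dots,y_j;M)$, so that $K_e=0$. For $1\leq j\leq e$ there is an exact sequence
\[
0\to K_{j-1}/y_jK_{j-1}\to K_j\to\ker\big(y_j\mid M/(y_1,\dots,y_{j-1})M\big)\to0.
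\]
Suppose that $K_j=0$. Then $y_j$ acts injectively on $M/(y_1,\dots,y_{j-1})M$, and $K_{j-1}=y_j^dK_{j-1}$ for all $d$. Now $K_{j-1}$ is a homology module of the tensor product of $G_\bullet\otimes_TR'$ with a Koszul complex. It is therefore a submodule of the cokernel of a matrix over $R'$. Lemma \ref{closed}(1), applied to $R'$, gives $K_{j-1}=0$.

By descending induction, $y_1,\dots,y_e$ is regular on $M$. So its Koszul homology vanishes in all positive degrees.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neron-intro}]
Reducing modulo a uniformizer, we may assume that $O=k$ is a field. Smooth $k$--algebras are regular, so it suffices to prove the second assertion.

By Theorem \ref{main-intro}(1), there is an exact sequence $R^{b_2}\to R^{b_1}\to R^{b_0}\to N\to0$ with $N$ not of type $\FP_3$. Suppose that $R$ is a filtered colimit of regular Noetherian $k$--algebras. Then the two matrices lift to one of these algebras, and we may choose it so that their product is zero there. By Proposition \ref{rigidity}, $N$ is of type $\FP_\infty$. This is a contradiction.
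\end{proof}

\end{document}
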